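\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rack-Aware Regenerating Codes with Multiple Erasure Tolerance: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider storage systems in which any $k$ nodes determine the file, and a failed node is rebuilt from $l$ nodes of its own rack and a small number of other racks. Zhou and Zhang determined the maximum file size in this model and constructed explicit codes at the minimum storage and minimum bandwidth points. We give short, self-contained proofs of these results for all parameters. The maximum file size is obtained from a counting argument and one dimension inequality that every repair preserves. No flow graph or network coding theorem is needed, and one fixed field supports arbitrarily many repairs. For both explicit codes, the repair of multiple nodes and the systematic encoding follow from a single Lagrange interpolation identity, with the original field size and sub-packetization.
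\end{abstract}

\section{Introduction}\label{sec:intro}
A distributed storage system has to rebuild lost nodes from the surviving ones, and regenerating codes \cite{Dimakis} minimize the traffic that this causes. When the nodes are grouped in racks, the expensive part of the traffic is the part that passes between racks. The rack-aware model \cite{Hu16,Hou19} therefore charges only for that part. Zhou and Zhang \cite{ZZ} relaxed the model so that a repair needs only a few other racks and only some of the neighbors of the failed node. Repair then remains possible when several nodes are down.

Specifically, there are $n=\bar{n}u$ nodes in $\bar{n}$ racks of size $u$. The file is a vector in $F^B$, where $F$ is a field with $q$ elements. Each node holds $\alpha$ symbols, and any $k$ nodes must determine the file, where $u\leq k\leq n$. Write $k=\bar{k}u+u_0$ with $0\leq u_0<u$, and fix integers $0\leq l<u$ and $0\leq\bar{d}<\bar{k}$. The replacement of a failed node has two sources of data.
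\begin{enumerate}
\item \textbf{Local helpers.} It reads $l$ other nodes of its own rack, which is called the host rack.
\item \textbf{Helper racks.} It receives $\beta$ symbols from each of $\bar{d}$ other racks. A rack may compute its symbols from everything it stores.
\end{enumerate}
Every choice of the failed node and of the helpers must be supported. The repair is \emph{exact} if the lost content is restored. It is \emph{functional} if we only require that any $k$ nodes still determine the file after each repair. In that case the coding maps may depend on the past failures and helper choices. Exact repair is a special case of functional repair.

The main theorem of \cite{ZZ} gives the maximum file size $B^*$. Codes that reach it are called multiple-erasure-tolerance rack-aware regenerating codes, and those with minimum storage and minimum bandwidth are called MET-MSRR and MET-MBRR codes. Exact-repair codes of both kinds are also constructed in \cite{ZZ}. The purpose of this paper is to prove the theorem, and the properties of the two codes, by simpler means.

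\subsection{Related Work}
The value of $B^*$ is derived in \cite{ZZ} by the method of Dimakis et al. \cite{Dimakis}. One minimizes over the cuts of information flow graphs and then applies the multicast theorem of network coding. The same method was used for $l=u-1$ in \cite{Hou19,Fewer}. Prakash et al. \cite{Prakash18} used it for general $l$ in a model where the file is read from whole racks, and their formula agrees with (\ref{eq:bound}) when $u_0=0$. Achievability obtained in this way concerns functional repair, with the number of repairs bounded in advance. For $l=u-1$ and $\bar{d}\geq\bar{k}$, that restriction is removed in \cite{Prakash18} by using the codes of Wu \cite{Wu}.

Our upper bound is the usual sequential-repair argument, with counting in place of cuts or entropy \cite{Dimakis,Shah,Prakash17}. The idea of preserving rank conditions from one repair to the next is also known for systems without racks; see Wu \cite{Wu}, Shum and Hu \cite{ShumHu}, Hollmann and Poh \cite{HP}, and the recent papers \cite{GaoShum,Access}. Choosing coding vectors greedily outside a list of subspaces is a standard device in network coding \cite{Jaggi}.

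The explicit codes combine the polynomials of Tamo and Barg \cite{TB} with the product-matrix codes of Rashmi et al. \cite{RSK}. Multiplicative cosets were used as racks by Chen and Barg \cite{Chen}, and a description of product-matrix codes by symmetric polynomials can be found in \cite{Patra}. Closest to our treatment are the minimum bandwidth code of \cite{Fewer} for $l=u-1$ and the repair schemes of \cite{Cai,Yang}, which reduce the encoding polynomial to one of degree less than $u$ on each rack. In \cite{Fewer,Yang} the helper racks supply the leading coefficients of this local polynomial, and all survivors of the host rack are used to find the rest.

\subsection{Contributions}
The formula for $B^*$ and the two codes are due to \cite{ZZ}. Our contribution is in the proofs.

For the maximum file size, we give an explicit function $\rho$ on sets of nodes such that ``every set $S$ holds the whole file or at least $\rho(S)$ independent symbols'' can be preserved by any repair. Checking this takes one paragraph, and it replaces both the minimization over cuts and the multicast theorem. It also shows that the field need not grow with the number of repairs.

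For the codes, we use the Lagrange relation between one failed node and its $l$ local helpers. This relation turns the repair into the interpolation of one polynomial of degree less than $\bar{d}$. It takes the place of the parity-check equations, character sums, rack-level codes and elimination matrices of \cite{ZZ}. Multiple repair and systematic encoding are then repeated uses of single repair. The only external result we use is the distance bound that defines the word ``optimal'' in Corollary \ref{cor:lrc}.

Section \ref{sec:bound} determines $B^*$ and the two extreme points. Sections \ref{sec:msrr} and \ref{sec:mbrr} treat the MET-MSRR and MET-MBRR codes, and Section \ref{sec:conc} concludes.

\section{The cut-set bound}\label{sec:bound}
Write $x^+=\max\{x,0\}$. The racks are $R_0,\dots,R_{\bar{n}-1}$, and the nodes of $R_e$ are $(e,0),\dots,(e,u-1)$. Nodes are ordered lexicographically. Among the first $k$ nodes $(e,g)$, the number with $g<l$ is
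$$K=\bar{k}l+\min\{u_0,l\}\;.$$

\begin{theorem}[The cut-set bound, {\cite[Theorem 1]{ZZ}}]\label{thm:main}
Under functional repair, and hence under exact repair, the file size satisfies
\begin{equation}\label{eq:bound}
B\leq B^*=K\alpha+(u-l)\sum_{i=1}^{\bar{d}}\min\{i\beta,\alpha\}\;.
\end{equation}
Conversely, if $q\geq 2^n$, there is a linear code with $B=B^*$ that supports every sequence of functional repairs.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Go through the first $k$ nodes in order, and repair each $(e,g)$ with $g\geq l$. Use the first $l$ nodes of $R_e$ and the first $\bar{d}$ racks other than $R_e$ as helpers. At that moment all earlier nodes hold their final contents, and they include all helpers except for $(\bar{d}-e)^+$ racks. Given the final contents of the earlier nodes, the new content of $(e,g)$ therefore has at most $q^{\min\{(\bar{d}-e)^+\beta,\alpha\}}$ possible values. Each of the $K$ nodes with $g<l$ has at most $q^\alpha$ values. Multiplying, the first $k$ nodes end in one of at most $q^{B^*}$ states. They determine the file, so $B\leq B^*$.

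\emph{Achievability.} Let $B=B^*$. For an integer $j\geq0$ and a set $S$ of nodes, define
$$\theta_j=\min\Big\{\Big(\bar{d}-\Big\lfloor\frac{j}{u-l}\Big\rfloor\Big)^{+}\beta,\ \alpha\Big\},\qquad
t(S)=\sum_{e}(|S\cap R_e|-l)^+,\qquad
\rho(S)=(|S|-t(S))\alpha+\sum_{j=0}^{t(S)-1}\theta_j\;.$$
Thus $\theta_j\leq\alpha$, and for $v\notin S$,
\begin{equation}\label{eq:step}
\rho(S\cup\{v\})-\rho(S)=\begin{cases}
\alpha&\text{if $S$ has fewer than $l$ nodes in the rack of $v$,}\\
\theta_{t(S)}&\text{otherwise.}\end{cases}
\end{equation}

{\it Claim 1. If $|S|=k$, then $\rho(S)\geq B^*$.}

If more than $\bar{k}$ racks contain more than $l$ nodes of $S$, then $k-t(S)=\sum_e\min\{|S\cap R_e|,l\}\geq(\bar{k}+1)l\geq K$. Otherwise $t(S)\leq\bar{k}(u-l)\leq k-K$. In both cases $t(S)\leq k-K$, and $\theta_j\leq\alpha$ gives $\rho(S)\geq K\alpha+\sum_{j<k-K}\theta_j$. The right side equals $B^*$ because $k-K\geq\bar{d}(u-l)$.

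\smallskip
{\it Claim 2. Let $Z$ be a subspace of $F^B$, let $s\geq0$, and let $\mathcal{W}$ be a family of at most $q$ subspaces of $F^B$. There is a subspace $Y\subseteq Z$ with $\dim Y\leq s$ such that each $W\in\mathcal{W}$ satisfies $W+Y\supseteq Z$ or $\dim(W+Y)=\dim W+s$.}

We may assume $r=\dim Z\geq 1$. Start with $Y=0$. Then, $s$ times, add to $Y$ a vector of $Z$ lying outside every $W+Y$ that does not yet contain $Z$. Such a vector exists, because $q$ proper subspaces of $Z$ contain at most $q(q^{r-1}-1)<q^r-1$ nonzero vectors. This proves the claim. We call $Y$ an \emph{$s$-generic subspace of $Z$ for $\mathcal{W}$}.

\smallskip
We assign to each node $v$ a subspace $V_v\subseteq F^B$ of dimension at most $\alpha$. The node stores the inner products of the file with a basis of $V_v$. A set $S$ of nodes can then compute the inner product of the file with any vector of $V_S=\sum_{v\in S}V_v$. By Claim 1, it suffices to maintain
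\begin{equation}\label{eq:inv}
\dim V_S\geq\min\{B,\rho(S)\}\quad\text{for every set $S$ of nodes.}
\end{equation}
Initially, choose the $V_v$ one after another, each an $\alpha$-generic subspace of $F^B$ for the spaces $V_S$ already defined. Then $\dim V_S=\min\{B,|S|\alpha\}$ for all $S$, so (\ref{eq:inv}) holds.

Now let $v$ fail, with the set $L$ of local helpers and the helper racks $H_1,\dots,H_{\bar{d}}$. Let $S$ range over the sets not containing $v$. For $i=1,\dots,\bar{d}$, choose a $\beta$-generic subspace $Y_i$ of $V_{H_i}$ for the spaces $V_S+Y_1+\dots+Y_{i-1}$. Rack $H_i$ sends the at most $\beta$ symbols given by a basis of $Y_i$. Take the new $V_v$ to be an $\alpha$-generic subspace of
$$Z=V_L+Y_1+\dots+Y_{\bar{d}}$$
for the spaces $V_S$.

The inequality (\ref{eq:inv}) is unaffected for sets not containing $v$. Suppose it fails for $S\cup\{v\}$, and put $U=V_S+V_v$. Then $\dim V_S<B$, so $\dim V_S\geq\rho(S)$. Hence $\dim U<\rho(S\cup\{v\})\leq\dim V_S+\alpha$, and genericity gives $U\supseteq Z$. Applying (\ref{eq:inv}) to $S\cup\{w\}$, we also see that
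\begin{equation}\label{eq:out}
V_w\not\subseteq U\quad\text{whenever $w\notin S\cup\{v\}$ and $\rho(S\cup\{w\})\geq\rho(S\cup\{v\})$.}
\end{equation}
A node $w\in L\setminus S$ would contradict (\ref{eq:out}), since it lies in the rack of $v$ and $V_w\subseteq Z$. So $L\subseteq S$. The increment (\ref{eq:step}) for $v$ is thus $\theta_{t(S)}$, the smaller of the two possible values, and (\ref{eq:out}) applies to every $w\notin S\cup\{v\}$. Consequently, if $H_i\not\subseteq S$, then $V_{H_i}\not\subseteq U$, and by genericity $Y_i$ raises the dimension of $V_S+Y_1+\dots+Y_{i-1}$ by $\beta$. Each rack contained in $S$ contributes $u-l$ to $t(S)$, so there are at most $\lfloor t(S)/(u-l)\rfloor$ such racks. Therefore
$$\dim U\geq\rho(S)+\Big(\bar{d}-\Big\lfloor\frac{t(S)}{u-l}\Big\rfloor\Big)^{+}\beta\geq\rho(S)+\theta_{t(S)}=\rho(S\cup\{v\})\;,$$
a contradiction.
\end{proof}

As in \cite{ZZ}, where it comes from the multicast theorem, achievability for all $(\alpha,\beta)$ is a statement about functional repair. It cannot be strengthened to exact repair. Indeed, $u=1$, $l=0$, $n=k=4$, $\bar{d}=3$ gives the $(4,3,3)$ regenerating codes, for which Tian \cite{Tian} proved a gap between the two notions.

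\begin{remark}
The same proof works for all $0\leq\bar{d}<\bar{n}$, and shows that the maximum file size is
$$K\alpha+\sum_{j<k-K}\theta_j=K\alpha+(u-l)\sum_{e=0}^{\bar{k}-1}\min\{(\bar{d}-e)^+\beta,\alpha\}+(u_0-l)^+\min\{(\bar{d}-\bar{k})^+\beta,\alpha\}\;.$$
The last term is absent from the extension stated in \cite[Remark 1]{ZZ}, and it is needed when $u_0>l$ and $\bar{d}>\bar{k}$. For example, with $u=\bar{d}=\beta=2$, $l=0$ and $\alpha=1$, a $[6,3]$ Reed--Solomon code has $B=k=3$, while the first two terms add up to $2$. The range $\bar{d}<\bar{k}$ is not affected.
\end{remark}

For $\bar{d}>0$ we follow \cite{ZZ} and consider the tradeoff in the range $\alpha\leq\bar{d}\beta$. Under exact repair this inequality is forced if $l+1$ nodes of some rack hold $(l+1)\alpha$ independent symbols. Without it, (\ref{eq:bound}) allows $B=K\alpha$ with $\beta=0$.

\begin{corollary}\label{cor:points}
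For $\bar{d}>0$, the minimum storage point and the minimum bandwidth point are, respectively,
\begin{align}
\alpha=\beta&=B\big/\big(K+(u-l)\bar{d}\big)\;,\label{eq:msrr}\\
\alpha=\bar{d}\beta&=B\big/\big(K+(u-l)(\bar{d}+1)/2\big)\;.\label{eq:mbrr}
\end{align}
For $\bar{d}=0$, nothing is sent between racks and $B^*=K\alpha$.
\end{corollary}
\begin{proof}
Bounding each minimum in (\ref{eq:bound}) by $\alpha$ gives $B^*\leq(K+(u-l)\bar{d})\alpha$, with equality exactly when $\beta\geq\alpha$. Bounding the $i$-th minimum by $i\beta$, and $K\alpha$ by $K\bar{d}\beta$, gives $B^*\leq(K+(u-l)(\bar{d}+1)/2)\bar{d}\beta$, with equality exactly when $\alpha=\bar{d}\beta$.
\end{proof}

\section{Polynomial construction of MET-MSRR codes}\label{sec:msrr}
From now on repair is exact, and as in \cite{ZZ} we assume only that $q>n$ and $u\mid(q-1)$. The map $x\mapsto x^u$ is $u$-to-one on $F^*$ and takes $(q-1)/u\geq\bar{n}$ values. Choose distinct values $y_0,\dots,y_{\bar{n}-1}$, and identify the nodes of $R_e$, in any order, with the $u$ roots of $x^u=y_e$.

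\begin{construction}\label{con:msrr}
Let $I$ be the set of pairs $(i,j)$ of nonnegative integers such that
$$\text{either}\quad i<l\ \text{ and }\ i+uj<k,\qquad\text{or}\quad l\leq i<u\ \text{ and }\ j<\bar{d}\;.$$
The file is the list of coefficients of a polynomial
$$P(x,y)=\sum_{(i,j)\in I}p_{ij}x^iy^j=\sum_{i=0}^{u-1}x^iP_i(y)\;,$$
and node $a$ stores $P(a,a^u)$.
\end{construction}

Here $\alpha=1$ and $B=|I|=K+(u-l)\bar{d}$, as Corollary \ref{cor:points} requires. The exponents $i+uj$ are distinct and less than $k$, so any $k$ nodes determine $P(x,x^u)$ and hence the file. Moreover, \emph{rack $R_e$ knows the polynomial $P(x,y_e)$}, because this polynomial has degree less than $u$ and the rack stores $u$ of its values.

\subsection{Repair of several nodes in one rack}

\begin{theorem}\label{thm:msrr}
In Construction \ref{con:msrr}, any $h\leq u-l$ nodes of a rack can be recovered from any $l$ other nodes of that rack and $h$ symbols from each of any $\bar{d}$ other racks.
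\end{theorem}
\begin{proof}
It suffices to treat $h=1$, since the failed nodes can be repaired separately from the same helpers. Let $a\in R_{e^*}$ be the failed node and $L$ the set of local helpers. By Lagrange interpolation, there are $\mu_b\in F$ such that $a^i=\sum_{b\in L}\mu_bb^i$ for $0\leq i<l$. Hence
\begin{equation}\label{eq:D}
D(y):=P(a,y)-\sum_{b\in L}\mu_bP(b,y)=\sum_{i=l}^{u-1}\Big(a^i-\sum_{b\in L}\mu_bb^i\Big)P_i(y)
\end{equation}
has degree less than $\bar{d}$ (and is zero if $\bar{d}=0$). Each helper rack $R_e$ knows $P(x,y_e)$ and sends $D(y_e)$. These $\bar{d}$ values determine $D$. The local helpers store the values $P(b,y_{e^*})$, so setting $y=y_{e^*}$ in (\ref{eq:D}) gives the lost symbol $P(a,y_{e^*})$.
\end{proof}

\begin{example}
Take the parameters $n=30$, $u=5$, $k=24$, $l=3$, $\bar{d}=2$ of \cite[Example 1]{ZZ}, so that $B=19$, and let $q=31$. One possible rack is $\{1,2,4,8,16\}$. To repair node $8$ from $L=\{1,2,4\}$, we use
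$$D(y)=P(8,y)-8P(1,y)+14P(2,y)-7P(4,y)=13P_3(y)+9P_4(y)\;.$$
This polynomial has degree at most $1$, so one value from each of two racks determines it.
\end{example}

\begin{remark}\label{rem:h}
For $\bar{d}>0$, the download of $h$ symbols per rack is optimal. Suppose a code with $B=B^*$ can repair any $h\leq u-l$ nodes of a rack from $l$ local helpers and $\beta_h$ symbols per helper rack. In the proof of the upper bound (\ref{eq:bound}), repair the nodes $(\bar{d}-1,l),\dots,(\bar{d}-1,l+h-1)$ together. Only one of their helper racks is not an earlier rack, so $B\leq B^*-h\min\{\beta,\alpha\}+\beta_h$. Thus $\beta_h\geq h\beta$ at both extreme points.
\end{remark}

\begin{remark}
Although we do not need this, Construction \ref{con:msrr} is the code of \cite[Section III]{ZZ} with rescaled coordinates. Put $\hat{k}=\bar{k}u+\min\{u_0,l\}$. That code has $y_e=\xi^{eu}$ for a primitive element $\xi$, and is defined by the $n-B$ independent checks $\sum_aa^sc_a=0$. Here either $0\leq s<n-\hat{k}$, or $s=i'+uj'$ with $0\leq i'<u-l$ and $\bar{n}-\bar{k}\leq j'<\bar{n}-\bar{d}$.

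Let $\Pi(x)=\prod_e(x^u-y_e)$. The sum $\sum_aa^m/\Pi'(a)$ over all nodes is the coefficient of $x^{n-1}$ in $x^m\bmod\Pi$. It therefore vanishes unless $m\geq n-1$ and $m\equiv-1\pmod u$. Take $m=s+i+uj$ with $(i,j)\in I$. For a check of the first kind, $m<n-1$ because $i+uj<\hat{k}$. For a check of the second kind, $m\equiv-1\pmod u$ forces $i+i'=u-1$, so $i\geq l$, $j<\bar{d}$, and again $m<n-1$. Thus $c_a=P(a,a^u)/\Pi'(a)$ satisfies all the checks, and the two codes have the same dimension.
\end{remark}

\subsection{The case $\bar{d}=0$ and locally repairable codes}
A linear code has locality $(r,\delta)$ if every coordinate lies in a set of at most $r+\delta-1$ coordinates on which the restricted code has distance at least $\delta$. By \cite{Prakash12}, such a code of length $n$ and dimension $B$ has distance at most $n-B+1-(\lceil B/r\rceil-1)(\delta-1)$. It is called optimal if equality holds. For $\bar{d}=0$, Construction \ref{con:msrr} is a Tamo--Barg code, and the degree count of \cite{TB} applies.

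\begin{corollary}\label{cor:lrc}
For $\bar{d}=0$ and $l\geq1$, Construction \ref{con:msrr} is an optimal $[n,K]$ code with locality $(l,u-l+1)$.
\end{corollary}
\begin{proof}
Each rack stores $u$ values of a polynomial of degree less than $l$, which gives the locality. The exponents $i+uj$ are the first $K$ nonnegative integers whose residue modulo $u$ is less than $l$. The largest is $K-1+(\lceil K/l\rceil-1)(u-l)$, and a nonzero codeword has at most that many zeros.
\end{proof}

\subsection{Systematic encoding of the MET-MSRR code}
An \emph{information set} is a set of $B$ stored symbols that determines the file. The map from the file to these symbols is then a bijection, so any $B$ data symbols can be placed there uncoded. The information sets in Theorems \ref{thm:sys1} and \ref{thm:sys2} are those of \cite{ZZ}, and each proof is also an encoding procedure.

\begin{theorem}\label{thm:sys1}
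Among the first $k$ nodes, the nodes $(e,g)$ with $g<l$ or $e<\bar{d}$ form an information set of Construction \ref{con:msrr}.
\end{theorem}
\begin{proof}
There are $K+(u-l)\bar{d}=B$ such nodes. Every other node among the first $k$ can be repaired from the first $l$ nodes of its rack and the first $\bar{d}$ racks. The first $k$ nodes then give $P$.
\end{proof}

\section{Polynomial construction of MET-MBRR codes}\label{sec:mbrr}
Let $\bar{d}>0$, and keep the field, the nodes and the set $I$ of Section \ref{sec:msrr}. The minimum bandwidth code needs one more variable.

\begin{construction}\label{con:mbrr}
The file is a polynomial
$$P(x,y,z)=\sum_{(i,j)\in I}p_{ij}(z)x^iy^j=\sum_{i=0}^{u-1}x^iP_i(y,z)\;,$$
where $\deg p_{ij}<\bar{d}$ for all $(i,j)\in I$, and $P_i(y,z)=P_i(z,y)$ for $i\geq l$. Node $a$ stores the $\bar{d}$ coefficients of $P(a,a^u,z)$.
\end{construction}

Here $\alpha=\bar{d}$, and the number of free coefficients is $B=K\bar{d}+(u-l)\bar{d}(\bar{d}+1)/2$. This is (\ref{eq:mbrr}) with $\beta=1$. The coefficient of each power of $z$ is encoded by Construction \ref{con:msrr}. So any $k$ nodes determine the file, and rack $R_e$ knows $P(x,y_e,z)$. This is the code of \cite[Section IV]{ZZ}, whose message matrix lists the coefficients of $p_{ij}(z)$ in row $i+uj$.

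\subsection{Repair of several nodes in one rack}

\begin{theorem}\label{thm:mbrr}
In Construction \ref{con:mbrr}, any $h\leq u-l$ nodes of a rack can be recovered from any $l$ other nodes of that rack and $h$ symbols from each of any $\bar{d}$ other racks.
\end{theorem}
\begin{proof}
Again it suffices to repair one node $a\in R_{e^*}$ from a set $L$ of local helpers. With the $\mu_b$ of (\ref{eq:D}), the polynomial
\begin{equation}\label{eq:D2}
D(y,z):=P(a,y,z)-\sum_{b\in L}\mu_bP(b,y,z)
\end{equation}
is a linear combination of $P_l,\dots,P_{u-1}$. It is therefore symmetric, of degree less than $\bar{d}$ in each variable. Each helper rack $R_e$ knows $D(y_e,z)$ and sends the symbol
$$D(y_e,y_{e^*})=D(y_{e^*},y_e)\;.$$
These $\bar{d}$ values determine $D(y_{e^*},z)$. Setting $y=y_{e^*}$ in (\ref{eq:D2}) then gives the lost polynomial $P(a,y_{e^*},z)$.
\end{proof}

\subsection{Systematic encoding of the MET-MBRR code}

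\begin{theorem}\label{thm:sys2}
From each of the first $k$ nodes $(e,g)$, select all coefficients if $g<l$, and the coefficients of $z^m$ with $e\leq m<\bar{d}$ if $g\geq l$. The selected symbols form an information set of Construction \ref{con:mbrr}.
\end{theorem}
\begin{proof}
There are $K\bar{d}+(u-l)\sum_{e<\bar{d}}(\bar{d}-e)=B$ selected symbols. We complete the first $k$ nodes in order. Let $a=(e,g)$ with $g\geq l$, and let $L$ consist of the first $l$ nodes of $R_e$. As in the preceding proof, each earlier rack $R_{e'}$ gives $D(y_e,y_{e'})$. By (\ref{eq:D2}), we thus know $P(a,y_e,z)$ at the $e$ points $z=y_0,\dots,y_{e-1}$. Its unselected part has degree less than $e$, so these values determine it. The first $k$ nodes then give $P$.
\end{proof}

\section{Conclusion}\label{sec:conc}
We have reproved the results of Zhou and Zhang from two observations. The inequality $\dim V_S\geq\min\{B,\rho(S)\}$ survives every generic repair, and together with a count this determines the maximum file size. The Lagrange relation between a node and its $l$ local helpers cancels $P_0,\dots,P_{l-1}$, and this gives exact repair and systematic encoding at both extreme points. The large field in Theorem \ref{thm:main} is used only for the generic choices, while the two explicit codes work over every field with $q>n$ and $u\mid(q-1)$.

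\end{document}
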